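\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Danilov--Koshevoy conjecture\\ and maximal multi-corner minors}
\author{Claude}
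\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2003, Danilov and Koshevoy conjectured that two Hermitian $n\times n$ matrices $A,B$ give rise to a hive if one maximizes $\Tr(A|_U)+\Tr(B|_W)$ over orthogonal subspaces $U,W$ of prescribed dimensions. This additive problem has a multiplicative counterpart, in which one maximizes multi-corner minors, and a scaling parameter $s$ connects both of them to maximal multi-paths in planar networks.

For the additive problem, we show that the conjecture holds if and only if $n\leqslant 3$, and we determine exactly which rhombus inequalities fail. Furthermore, for $n\geqslant 4$ no map from pairs of matrices to hives with the correct boundary has convex entries. Hence, no other maximum of linear functionals can replace the conjectured formula.

For the multiplicative problem, a Pl\"ucker relation gives all rhombus inequalities up to $s^{-1}\log 2$, in every rank. We prove that the maximum of any one entry over matrices with prescribed spectra is independent of $s$. As a consequence, the maximum of each Danilov--Koshevoy entry equals the maximum of the same entry on the hive polytope, and the conjecture is true whenever the Littlewood--Richardson coefficient is equal to one.

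\medskip\noindent\emph{Keywords:} Horn problem, hives, multi-corner minors, planar networks.
\end{abstract}

\tableofcontents

\section{Introduction}

The Horn problem \cite{H} asks which spectra are possible for three Hermitian matrices with zero sum. It was solved by Klyachko \cite{Kl1} and Knutson--Tao \cite{KT}. In one form of the answer, three spectra are possible exactly when they are the boundary increments of a \emph{hive}, that is, of a function on a triangular grid which satisfies the rhombus inequalities. The boundary values of such a hive are sums of largest eigenvalues, and by the Ky Fan principle each of them is a maximum of traces over subspaces. The theorem does not say what the interior values have to do with the matrices.

Danilov and Koshevoy \cite{DK} proposed an explanation. For Hermitian $n\times n$ matrices $A$ and $B$, put
\begin{equation}\label{eq:f}
f(a,b)=\max\{\Tr(A|_U)+\Tr(B|_W)\mid U\perp W,\ \dim U=a,\ \dim W=b\},
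\end{equation}
where $A|_U$ is the compression of $A$ to $U$. On the three sides of the triangle $a,b\geqslant0$, $a+b\leqslant n$, this function encodes the spectra of $A$, $B$ and $B-A$. They conjectured that $f$ is always a hive, and they confirmed this in several special cases. Appleby and Whitehead \cite{AW} put forward a construction in the same spirit. Lombard \cite{Lo} pointed out an obstruction in their argument and studied the construction numerically, which cast doubt on it for general pairs. We know of no earlier rigorous counterexample.

There are other ways to relate matrices to hives. Speyer \cite{Sp} uses determinantal curves and their Ronkin functions, Narayanan--Sheffield--Tao \cite{NST} apply the octahedron recurrence to spectra of principal submatrices, and Moitra--Postnikov--Woodruff \cite{MPW} have recently given an axiomatic proof of the Knutson--Tao theorem. Formulas of the shape \eqref{eq:f} are known to work in two non-Archimedean settings: for triples of lattices, by Kamnitzer \cite{Ka}, and for weighted planar networks, by Alekseev--Podkopaeva--Szenes \cite{APS1}.

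In this paper, we settle the Danilov--Koshevoy conjecture. Our approach comes from the work of Alekseev--Berenstein--Gurenkova--Li \cite{ABGL} on the multiple Horn problem. There, hive entries appear as tropicalizations of \emph{multi-corner minors}, Pl\"ucker relations control these minors, and a scaling parameter $s$ (see also \cite{APS2}) connects sums of matrices, products of matrices and planar networks. We maximize multi-corner minors over unitary changes of bases. This gives a family of functions $F^s$ on the triangular grid, which tends to \eqref{eq:f} as $s\to0$, and which computes maximal weights of multi-paths as $s\to\infty$.

A three-term Pl\"ucker relation shows that $F^s$ satisfies the rhombus inequalities up to $s^{-1}\log 2$. For a rhombus with a side on the boundary of the triangle, one of the terms can be made to vanish, and there is no error. We show that every other rhombus inequality fails for some matrices (see Theorem \ref{thm:rhombi}). Such rhombi first appear for $n=4$, where we give a counterexample with integer entries which can be checked by hand.

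One may try to rescue the conjecture by maximizing over a different set, for instance by passing to a semidefinite relaxation. This is impossible. For $n\geqslant 4$, no assignment of hives to pairs of matrices has all its entries convex in $(A,B)$ (see Theorem \ref{thm:convex}).

Nevertheless, formula \eqref{eq:f} carries exact information about hives. If the spectra of $A$, $B$ and $B-A$ are fixed, then the largest possible value of $f(a,b)$ is the largest value at $(a,b)$ of a hive with this boundary (see Theorem \ref{thm:max}). We prove this by showing that the corresponding maximum for $F^s$ does not depend on $s$, and by computing it at $s=\infty$.

The paper is organized in the following way. Section \ref{sec:background} recalls hives, sets up the three variational problems and states the results. In Section \ref{sec:minors}, we study maximal multi-corner minors and their two limits, using Pl\"ucker relations and Lindstr\"om's Lemma. Section \ref{sec:additive} contains the counterexample and the theorem on convex formulas, and its main tool is convex duality. In Section \ref{sec:mult}, we prove independence of $s$ by analyzing the maximizers. Appendix \ref{app} verifies the three quadratic inequalities used in the counterexample.

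\section{Background and main results}\label{sec:background}

In this section, we fix notation, describe three versions of the variational problem and formulate our theorems. Throughout, $n\geqslant2$, the indices $1,2,3$ are read modulo $3$, and $\eig(Y)$ is the nonincreasing list of eigenvalues of $Y$. We write $\kappa_k(Y)$ for the sum of the $k$ largest eigenvalues, and $Y\preceq Y'$ if $Y'-Y$ is positive semidefinite.

\subsection{Hives}

Let $\Delta(n)=\{\alpha\in\Z_{\geqslant0}^3\mid \alpha_1+\alpha_2+\alpha_3=n\}$, and let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. A \emph{small rhombus} is given by a point $\gamma\in\Delta(n-2)$ and an index $i$. For $\{i,j,k\}=\{1,2,3\}$, the \emph{defect} of a function $h\colon\Delta(n)\to\R$ on this rhombus is
\[
R_{\gamma,i}(h)=h_{\gamma+2e_i}+h_{\gamma+e_j+e_k}-h_{\gamma+e_i+e_j}-h_{\gamma+e_i+e_k}.
\]
We call the rhombus \emph{outer} if $\gamma_j\gamma_k=0$, which means that one of its sides lies on the boundary of the triangle. Otherwise, we call it \emph{inner}. Inner rhombi exist if and only if $n\geqslant 4$.

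A \emph{hive} is a function $h$ such that $h_{ne_1}=0$ and all defects are nonpositive. The \emph{boundary} of any function $h$ on $\Delta(n)$ is the triple $\partial h=\la=(\la^1,\la^2,\la^3)$, where
\[
\la^i_k=h_{(n-k)e_i+ke_{i+1}}-h_{(n-k+1)e_i+(k-1)e_{i+1}},\qquad k=1,\dots,n.
\]
It belongs to the hyperplane $\h=\{\la\in\R^{3n}\mid\sum_{i,k}\la^i_k=0\}$.

\subsection{Three variational problems}

{\em Additive problem.} For a triple $X=(X_1,X_2,X_3)$ of Hermitian $n\times n$ matrices and $\alpha\in\Delta(n)$, define
\[
F_\alpha(X)=\max\ \sum_{i=1}^3\Tr(X_iP_i),
\]
where the maximum is over orthogonal projections $P_i$ of ranks $\alpha_i$ with $P_1+P_2+P_3=1$. By the Ky Fan principle, the boundary of $F(X)$ is given by $\la^i=\eig(X_{i+1}-X_i)$. Adding the same matrix to all $X_i$ changes $F(X)$ by a constant. Therefore, we usually work in the space $\X$ of triples $X=(0,A,B)$. On this space, $F_{(n-a-b,a,b)}(X)$ is the function \eqref{eq:f}.

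\begin{conj}[Danilov--Koshevoy \cite{DK}]
For every $X\in\X$, the function $F(X)$ is a hive.
\end{conj}

One can also write \eqref{eq:f} in terms of nested subspaces, since the expression under the maximum equals $\Tr(A|_{U\oplus W})+\Tr((B-A)|_W)$.

\medskip
{\em Multiplicative problem.} For $g=(g_1,g_2,g_3)\in\GL_n^3$, the \emph{multi-corner minor} $M_\alpha(g)$ is the determinant formed by the first $\alpha_1$ columns of $g_1$, the first $\alpha_2$ columns of $g_2$ and the first $\alpha_3$ columns of $g_3$. For $g=(1,A,AB)$, these are the multi-corner minors of the pair $(A,B)$ in \cite{ABGL}. We put
\[
H_\alpha(g)=\max_{u_1,u_2,u_3\in{\rm U}(n)}|M_\alpha(g_1u_1,g_2u_2,g_3u_3)|,
\]
and for $X\in\X$ and $s>0$ we define
\[
F^s_\alpha(X)=s^{-1}\log H_\alpha(e^{sX_1},e^{sX_2},e^{sX_3}).
\]
We also set $F^0=F$, which is justified by Proposition \ref{prop:zero}.

\medskip
{\em Tropical problem.} A planar network of rank $n$ is a finite planar graph in a vertical strip, with edges oriented from left to right, with $n$ sources on the left side and $n$ sinks on the right side. Let $\Pi_1\circ\Pi_2$ be a concatenation of two such networks, with edge weights $w$ in $\R\cup\{-\infty\}$. An \emph{$(a,b)$-multi-path} consists of $a+b$ vertex-disjoint paths which start at sources of $\Pi_1$, with $a$ of them ending at sinks of $\Pi_1$ and $b$ of them ending at sinks of $\Pi_2$. Its weight is the sum of the weights of its edges. Denote the maximal weight by $F^\infty_{(n-a-b,a,b)}(w)$. These numbers satisfy the rhombus inequalities \cite{APS1,ABGL}, and we will use the following converse.

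\begin{theorem}[{\cite[Theorem 5]{APS1}}]\label{thm:APS}
There are planar networks $\Pi_1,\Pi_2$ of rank $n$ such that every hive is equal to $F^\infty(w)$ for some weighting $w$ of $\Pi_1\circ\Pi_2$.
\end{theorem}

\subsection{Main results}

{\em Rhombus inequalities.} Our first result decides each rhombus inequality for each value of $s$.

\begin{theorem}[Propositions \ref{prop:plucker} and \ref{prop:counter}]\label{thm:rhombi}
Let $(\gamma,i)$ be a small rhombus in $\Delta(n)$.
\begin{itemize}
\item[(1)] If it is outer, then $R_{\gamma,i}(F^s(X))\leqslant0$ for all $s\geqslant0$ and $X\in\X$.
\item[(2)] If it is inner, then for every $s\geqslant 0$ there is a triple $X\in\X$ of real symmetric matrices with $R_{\gamma,i}(F^s(X))>0$.
\item[(3)] In both cases, $R_{\gamma,i}(F^s(X))\leqslant s^{-1}\log2$ for all $s>0$ and $X\in\X$.
\end{itemize}
In particular, the Danilov--Koshevoy conjecture is true for $n\leqslant 3$ and false for every $n\geqslant4$.
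\end{theorem}

For $s=0$, part (1) is an elementary exchange argument, and we claim no novelty for it.

\begin{example}\label{ex:main}
For the matrices
\[
A=\begin{bmatrix}6&-3&0&-3\\-3&3&3&0\\0&3&-35&-3\\-3&0&-3&2\end{bm}\qquad
B=\begin{bmatrix}-35&-3&0&-3\\-3&2&3&0\\0&3&6&-3\\-3&0&-3&3\end{bmatrix},
\]
we will show that
\[
f(1,1)\geqslant\frac{53}{3},\qquad f(2,2)\geqslant18,\qquad f(2,1)\leqslant\frac{89}{5},\qquad f(1,2)\leqslant\frac{89}{5}.
\]
Thus, the rhombus inequality $f(1,1)+f(2,2)\leqslant f(2,1)+f(1,2)$ fails by at least $1/15$. The same bounds hold if only real subspaces are allowed in \eqref{eq:f}.
\end{example}

The failure does not become negligible for large $n$: the distance from $f$ to the cone of hives can be of order $n(\|A\|+\|B\|)$ (see Corollary \ref{cor:macro}).

\medskip
{\em Convex formulas.} Any supremum of linear functionals of $(A,B)$ is convex. Hence, the next theorem excludes all variants of \eqref{eq:f} of this type.

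\begin{theorem}[Section \ref{sec:convex}]\label{thm:convex}
For $n\geqslant4$, there is no map $\Phi$ from $\X$ to the set of hives such that $\partial\Phi(X)=\partial F(X)$ for all $X$, and such that every entry $\Phi_\alpha\colon\X\to\R$ is a convex function.
\end{theorem}

{\em Maximal values.} The last theorem describes a part of the conjecture which survives in every rank. We use the convention $\max\emptyset=-\infty$.

\begin{theorem}[Section \ref{sec:mult}]\label{thm:max}
For all $s\geqslant0$, $\alpha\in\Delta(n)$ and $\la\in\h$, we have
\begin{equation}\label{eq:max}
\max\{F^s_\alpha(X)\mid X\in\X,\ \partial F^s(X)=\la\}=\max\{h_\alpha\mid h\text{ is a hive},\ \partial h=\la\}.
\end{equation}
\end{theorem}

For $s=0$, this computes the maximum of $\Tr(A|_U)+\Tr(B|_W)$, given the spectra of $A$, $B$ and $B-A$, by a linear program with $O(n^2)$ variables and constraints. The fact that the two sides of \eqref{eq:max} are finite for the same $\la$ is the known solution of the additive and multiplicative Horn problems \cite{Kl1,KT,Kl2}. Our proof does not use it.

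\begin{corollary}\label{cor:rigid}
Let $\la^1,\la^2,\la^3$ be dominant integral weights of $\GL_n$ such that the space of invariants in $V_{\la^1}\otimes V_{\la^2}\otimes V_{\la^3}$ is one-dimensional. Then $F(X)$ is a hive for every $X\in\X$ with $\partial F(X)=\la$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:max} bounds each $F_\alpha(X)$ from above by the corresponding entry of some hive with the same boundary. We do not know whether the analogous bound from below always holds.
\end{remark}

\section{Multi-corner minors and inequalities}\label{sec:minors}

\subsection{Preliminaries}

We start with the standard interlacing property, allowing for an error term.

\begin{lemma}\label{lem:interlace}
Let $\varepsilon\geqslant0$, let all defects of $h$ be at most $\varepsilon$, and put $\la=\partial h$. Then, for all $i$ and all $\delta\in\Delta(n-1)$,
\[
\min_l\la^i_l-n\varepsilon\ \leqslant\ h_{\delta+e_{i+1}}-h_{\delta+e_i}\ \leqslant\ \max_l\la^i_l+n\varepsilon .
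\]
If $\varepsilon=0$, each sequence $\la^i$ is nonincreasing.
\end{lemma}
\begin{proof}
Put $j=i+1$, $k=i+2$ and $d(\delta)=h_{\delta+e_j}-h_{\delta+e_i}$. The bounds on $R_{\gamma,j}$ and $R_{\gamma,i}$ read
\[
d(\gamma+e_j)-\varepsilon\leqslant d(\gamma+e_k)\leqslant d(\gamma+e_i)+\varepsilon.
\]
The numbers $d(\delta)$ with $\delta_k=0$ are the entries of $\la^i$. The first claim follows by induction on $\delta_k$, and the second one is the case $\gamma_k=0$ of the displayed inequalities.
\end{proof}

For a hive $h$, write $h(a,b)=h_{(n-a-b,a,b)}$. Summing the defects $R_{\gamma,1}$ over a rectangle, we get
\begin{equation}\label{eq:rectangle}
h(a,b)+h(a',b')\leqslant h(a',b)+h(a,b')\qquad\text{for } a\leqslant a',\ b\leqslant b',\ a'+b'\leqslant n.
\end{equation}

Next, we describe $H_\alpha(g)$ in terms of the positive definite forms $Q_i=(g_ig_i^*)^{-1}$. A \emph{family of type $\alpha$} is a list of $n$ vectors in $\C^n$, of which $\alpha_i$ have colour $i$, such that each vector of colour $i$ has $Q_i$-norm one. A \emph{decomposition of type $\alpha$} is a direct sum decomposition $E$ of the form $\C^n=E_1\oplus E_2\oplus E_3$ with $\dim E_i=\alpha_i$. Given $E$, choose a matrix $V=[V_1\ V_2\ V_3]$ such that the columns of $V_i$ form a basis of $E_i$, and put
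\begin{equation}\label{eq:phi}
2\varphi(Q,E)=\log\det(V^*Q_1V)-\sum_{i=1}^3\log\det(V_i^*Q_iV_i).
\end{equation}
This number does not depend on the choice of $V$. Finally, let
\[
N_i=Q_{i+1}^{-1}Q_i,\qquad \Lambda^i(Q)=\tfrac12\log\eig(N_i).
\]
Since $N_3N_2N_1=1$, we have $\Lambda(Q)\in\h$. Both $\varphi$ and $\Lambda$ are invariant under changes of basis in $\C^n$.

\begin{lemma}\label{lem:H}
\begin{itemize}
\item[(1)] The number $H_\alpha(g)$ is the maximum of $|\det|$ over families of type $\alpha$. It is also equal to $|\det g_1|\max_E e^{\varphi(Q,E)}$, where $E$ runs over decompositions of type $\alpha$.
\item[(2)] The boundary of the function $\log H(g)$ is $\Lambda(Q)$.
\item[(3)] Let $\mu_\alpha$ be the largest modulus of a maximal minor of $[g_1\ g_2\ g_3]$ which uses $\alpha_i$ columns of $g_i$ for each $i$. Then $\mu_\alpha\leqslant H_\alpha(g)\leqslant n^n\mu_\alpha$.
\end{itemize}
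\end{lemma}
\begin{proof}
(1) The columns of $g_iu_i$ run over all $Q_i$-orthonormal bases. So $H_\alpha$ is the maximum of $|\det|$ over families which are orthonormal within each colour. For an arbitrary linearly independent family, the Gram--Schmidt process within each colour does not decrease $|\det|$. This gives the first claim. For the second one, use $Q_i$-orthonormal bases $V_i$ in \eqref{eq:phi}.

(2) Let $\alpha=(n-k)e_i+ke_{i+1}$. After multiplication of all columns by $(g_iu_i)^{-1}$, the multi-corner minor becomes a $k\times k$ minor of $u_i^{-1}g_i^{-1}g_{i+1}u_{i+1}$, up to sign. Hence, $H_\alpha/|\det g_i|$ is the product of the $k$ largest singular values of $g_i^{-1}g_{i+1}$. The squares of these singular values are the eigenvalues of $N_i$.

(3) The columns of $g_i$ have $Q_i$-norm one, which gives the lower bound. Every vector of $Q_i$-norm one is a combination of these columns with coefficients of modulus at most one. The upper bound follows by multilinearity.
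\end{proof}

The function $\log H_\alpha$ is locally Lipschitz, since $H_\alpha$ is positive and is a maximum of moduli of polynomials over a compact group. Directly from the definition,
\begin{equation}\label{eq:scaling}
F^s(tX)=tF^{st}(X)\qquad\text{for } t>0.
\end{equation}
By Lemma \ref{lem:H}(2), for all $s\geqslant0$ and $X\in\X$ we have
\begin{equation}\label{eq:proper}
\partial F^s(X)=\la\quad\Longrightarrow\quad \eig(X_2)=\la^1,\quad\eig(-X_3)=\la^3.
\end{equation}

\subsection{Pl\"ucker relation and rhombus inequalities}

The next statement is an Archimedean analogue of Kamnitzer's result for lattices \cite{Ka}. Speyer \cite{Sp} obtained approximate rhombus inequalities of a similar form for coefficients of determinantal curves.

\begin{proposition}\label{prop:plucker}
For every $g\in\GL_n^3$ and every small rhombus $(\gamma,i)$, we have
\[
H_{\gamma+2e_i}H_{\gamma+e_j+e_k}\leqslant 2\,H_{\gamma+e_i+e_j}H_{\gamma+e_i+e_k}.
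\]
If the rhombus is outer, the factor $2$ can be omitted.
\end{proposition}
\begin{proof}
By symmetry, let $i=1$. Take maximizing decompositions $E$ of type $\gamma+2e_1$ and $E'$ of type $\gamma+e_2+e_3$. The space $E_1$ has dimension $\gamma_1+2$, and the space $E_2'\oplus E_3'$ has codimension $\gamma_1$. Hence, their intersection contains a vector $x$ of $Q_1$-norm one. Write $x=c_2y_2+c_3y_3$, where $y_l\in E'_l$ has $Q_l$-norm one.

Choose $Q_l$-orthonormal bases of all $E_l$ and $E_l'$, in such a way that the resulting family $V$ for $E$ contains $x$, and the family $V'$ for $E'$ contains $y_2$ and $y_3$. Denote by $V[x\to y]$ the result of replacing $x$ by $y$. We have
\[
\det V=\sum_{l=2,3}c_l\det V[x\to y_l],\qquad \det V'[y_l\to x]=c_l\det V'.
\]
This yields the Pl\"ucker relation
\[
\det V\,\det V'=\det V[x\to y_2]\,\det V'[y_2\to x]+\det V[x\to y_3]\,\det V'[y_3\to x].
\]
The modulus of the left hand side is $H_{\gamma+2e_1}H_{\gamma+e_2+e_3}$. Each term on the right involves one family of type $\gamma+e_1+e_2$ and one of type $\gamma+e_1+e_3$. The inequality follows from Lemma \ref{lem:H}(1).

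If $\gamma_3=0$, then $\dim E_1+\dim E_2'=n+1$. We can then take $x\in E_1\cap E_2'$, so that $c_3=0$ and the second term vanishes. The case $\gamma_2=0$ is symmetric.
\end{proof}

\subsection{The additive and the tropical limit}

\begin{proposition}\label{prop:zero}
If $s\to0$ along a sequence of positive numbers and $X^s\to X$ in $\X$, then $F^s(X^s)\to F(X)$.
\end{proposition}
\begin{proof}
The number $\exp(sF^s_\alpha(X^s))$ is the maximum of
\[
D_s(W)=\big|\det[e^{sX_1^s}W_1\ \ e^{sX_2^s}W_2\ \ e^{sX_3^s}W_3]\big|
\]
over matrices $W=[W_1\ W_2\ W_3]$ such that $W_i$ has $\alpha_i$ orthonormal columns. By Hadamard's inequality, $|\det W|\leqslant1$, with equality exactly for unitary $W$. Uniformly on the compact set $|\det W|\geqslant 1/2$, we have
\[
\log D_s(W)=\log|\det W|+s\,\ell(W)+o(s),\qquad \ell(W)={\rm Re}\Tr\big(W^{-1}[X_1W_1\ \ X_2W_2\ \ X_3W_3]\big).
\]
For unitary $W$, we have $\ell(W)=\sum_i\Tr(X_iW_iW_i^*)$, and the maximum of this expression is $F_\alpha(X)$. Thus $\liminf F^s_\alpha(X^s)\geqslant F_\alpha(X)$.

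Since $D_s(W)=|\det W|+O(s)$ uniformly in $W$, maximizers $W^s$ of $D_s$ satisfy $|\det W^s|\to1$. So all their limit points are unitary. As $\log|\det W^s|\leqslant0$, we get $\limsup F^s_\alpha(X^s)\leqslant\limsup\ell(W^s)\leqslant F_\alpha(X)$.
\end{proof}

Propositions \ref{prop:plucker} and \ref{prop:zero} prove parts (1) and (3) of Theorem \ref{thm:rhombi}.

\begin{proposition}\label{prop:infty}
For every hive $h$ and every $\varepsilon>0$, there are $s>0$ and $X\in\X$ such that $|F^s_\alpha(X)-h_\alpha|<\varepsilon$ for all $\alpha$.
\end{proposition}
\begin{proof}
Write $h=F^\infty(w)$ as in Theorem \ref{thm:APS}. Replacing the weights $-\infty$ by sufficiently negative real numbers does not change these finite maxima. After a further small perturbation, the weights are linearly independent over $\mathbb{Q}$, and $|F^\infty_\alpha(w)-h_\alpha|<\varepsilon$ for all $\alpha$.

Assign the factor $e^{sw(e)}$ to each edge $e$, and let $A_s$ and $B_s$ be the path matrices of $\Pi_1$ and $\Pi_2$. Attach an outgoing pendant edge with factor $1$ to every source of $\Pi_1$, every sink of $\Pi_1$ and every sink of $\Pi_2$. In the resulting acyclic graph, the path matrix from the $n$ sources to the $3n$ new vertices is $[1\ \ A_s\ \ A_sB_s]$.

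By Lindstr\"om's Lemma, a maximal minor of this matrix is a signed sum over families of disjoint paths ending at the chosen new vertices. For a minor with $n-a-b$, $a$ and $b$ columns in the three blocks, such a family is an $(a,b)$-multi-path together with pendant edges. Every $(a,b)$-multi-path occurs in one of these minors. Distinct multi-paths have distinct weights, so the leading terms do not cancel as $s\to\infty$. In particular, $A_s$ and $B_s$ are invertible for large $s$, and Lemma \ref{lem:H}(3) gives
\[
s^{-1}\log H_\alpha(g)\longrightarrow F^\infty_\alpha(w)\qquad\text{for } g=(1,A_s,A_sB_s).
\]
Since $H_\alpha(g)$ depends only on the matrices $g_ig_i^*$, we can take $X_i=(2s)^{-1}\log(g_ig_i^*)$ with $s$ large.
\end{proof}

\section{Additive problem}\label{sec:additive}

To disprove a rhombus inequality, we need upper bounds for two non-convex maximization problems. They are provided by the dual function
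\[
G_\alpha(X)=\inf\Big\{\Tr Z+\sum_it_i\alpha_i\ \Big|\ Z=Z^*,\ t\in\R^3,\ X_i\preceq Z+t_i\text{ for }i=1,2,3\Big\}.
\]
This kind of duality is familiar from quantum hypothesis testing \cite{YKL}, and a counterpart for lattices appears in \cite{LO}. For any admissible pair $(Z,t)$, we have $\sum_i\Tr(X_iP_i)\leqslant\sum_i\Tr((Z+t_i)P_i)=\Tr Z+\sum_it_i\alpha_i$. Hence,
\[
F_\alpha(X)\leqslant G_\alpha(X).
\]
Adding a matrix $Y$ to all $X_i$ adds $\Tr Y$ to both sides.

\subsection{The counterexample}

\begin{proposition}\label{prop:counter}
For every inner rhombus $(\gamma,i)$, there is a triple $X\in\X$ of real symmetric matrices such that
\[
F_{\gamma+2e_i}(X)+F_{\gamma+e_j+e_k}(X)\ \geqslant\ G_{\gamma+e_i+e_j}(X)+G_{\gamma+e_i+e_k}(X)+\tfrac1{15}.
\]
\end{proposition}
\begin{proof}
We can drop the requirement $X_1=0$, since subtracting $X_1$ from all three matrices does not affect the inequality. By symmetry, let $i=1$.

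\emph{Step 1. The case $n=4$, $\gamma=(0,1,1)$.} On $\R^4$ with orthonormal coordinates $(x_1,x_2,y_1,y_2)$, consider the quadratic forms
\begin{equation}\label{eq:C}
C_1=3(x_2-x_1+y_1)^2+3(y_2-x_1-y_1)^2,\qquad C_2=41y_1^2+y_2^2,\qquad C_3=41x_1^2+x_2^2.
\end{equation}
We identify them with symmetric matrices and put $X_i=-C_i$.

Let $P_2$ and $P_3$ be the projections to the $x$-plane and to the $y$-plane. This gives $F_{(0,2,2)}\geqslant0$. Next, the vectors
\[
(1,1,0,1),\qquad(0,-1,1,1),\qquad v_2=(2,-1,0,-1),\qquad v_3=(0,1,2,-1)
\]
are pairwise orthogonal. The first two span the kernel of $C_1$. Furthermore, $|v_2|^2=|v_3|^2=6$ and $C_2(v_2)=C_3(v_3)=1$. Hence, $F_{(2,1,1)}\geqslant-\frac13$.

For the upper bounds, take
\begin{equation}\label{eq:Z}
Z=2x_1y_1-y_1^2-y_2^2+\tfrac1{40}(x_1^2+y_1^2),\qquad t=(\tfrac34,0,1).
\end{equation}
By Lemma \ref{lem:sos}, the three matrices $C_i+Z+t_i$ are positive semidefinite. Therefore,
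\[
G_{(1,2,1)}\leqslant\Tr Z+\tfrac34+1=-\tfrac{39}{20}+\tfrac74=-\tfrac15 .
\]
The orthogonal map $(x_1,x_2,y_1,y_2)\mapsto(-y_1,-y_2,x_1,x_2)$ preserves $C_1$ and interchanges $C_2$ and $C_3$. It carries \eqref{eq:Z} to an admissible pair with $t=(\frac34,1,0)$, which shows that $G_{(1,1,2)}\leqslant-\frac15$. Since $-\frac13=-\frac25+\frac1{15}$, this proves the claim.

\emph{Step 2. The general case.} An inner rhombus has $\gamma-(0,1,1)\in\Z^3_{\geqslant0}$. So it suffices to show how to pass from $\gamma$ to $\gamma+e_l$. Add a $1\times1$ diagonal block to each matrix, equal to $0$ for $X_l$ and to $-1$ for the other two. The lower bounds persist if we add the new coordinate line to the image of $P_l$. In each of the two admissible pairs, keep $t$ and extend $Z$ by the diagonal entry $-t_l$. The new pair is admissible because $t\in[0,1]^3$, and its value at $\alpha+e_l$ is the old value at $\alpha$.
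\end{proof}

The matrices of Example \ref{ex:main} are $A=C_1-C_2$ and $B=C_1-C_3$. The bounds stated there are those of Step 1, shifted by $\Tr C_1=18$.

\begin{proof}[Proof of Theorem \ref{thm:rhombi}(2)]
For $s=0$, use Proposition \ref{prop:counter} and the inequality $F\leqslant G$. For $s>0$ and the same $X$, equation \eqref{eq:scaling} and Proposition \ref{prop:zero} give $t^{-1}F^s(tX)\to F(X)$ as $t\to0$. So the defect of $F^s(tX)$ is positive for small $t>0$.
\end{proof}

\begin{corollary}\label{cor:macro}
For every $n\geqslant4$, there are real symmetric $n\times n$ matrices $A,B$ of operator norm at most $41$ such that $\max_{a,b}|f(a,b)-h(a,b)|\geqslant\lfloor n/4\rfloor/60$ for every hive $h$.
\end{corollary}
\begin{proof}
Let $r=\lfloor n/4\rfloor$. Take the direct sum of $r$ copies of the triple from Step 1, with the direct sums of the projections and of the matrices $Z$. Apply Step 2 with $l=1$ exactly $n-4r$ times, and subtract $X_1$. The norm bound holds since $0\preceq C_i\preceq41$. We obtain
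\[
f(r,r)+f(2r,2r)-f(2r,r)-f(r,2r)\geqslant r/15 .
\]
By \eqref{eq:rectangle}, the same combination of four values of a hive is nonpositive.
\end{proof}

\subsection{Convex formulas}\label{sec:convex}

\begin{proposition}\label{prop:sandwich}
Let $\Phi$ be a map from $\X$ to the set of hives with $\partial\Phi(X)=\partial F(X)$ for all $X$. If the entry $\Phi_\alpha$ is convex, then $F_\alpha\leqslant\Phi_\alpha\leqslant G_\alpha$.
\end{proposition}
\begin{proof}
Let $\alpha=(n-a-b,a,b)$, and write $\psi(A,B)=\Phi_\alpha(0,A,B)$. By Lemma \ref{lem:interlace}, a hive with $\la^i=0$ is constant in the direction $e_{i+1}-e_i$. Such a hive is determined by its boundary, and we obtain
\begin{equation}\label{eq:forced}
\psi(Y,0)=\kappa_a(Y),\qquad\psi(0,Y)=\kappa_b(Y),\qquad\psi(Y,Y)=\kappa_{a+b}(Y).
\end{equation}

\emph{Step 1. The upper bound.} Let $(Z,t)$ be admissible for $(0,A,B)$. The pair $(A,B)$ is the average of the pairs $(3(A-Z),0)$, $(0,3(B-Z))$ and $(3Z,3Z)$. By convexity and \eqref{eq:forced},
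\[
\psi(A,B)\leqslant\kappa_a(A-Z)+\kappa_b(B-Z)+\kappa_{a+b}(Z)\leqslant at_2+bt_3+\Tr Z+(n-a-b)t_1 .
\]
In the last step, we have used that $A-Z\preceq t_2$, $B-Z\preceq t_3$ and $-t_1\preceq Z$.

\emph{Step 2. The lower bound.} Fix mutually orthogonal projections $P_2$ and $P_3$ of ranks $a$ and $b$. Put $D=P_2-P_3$ and $h=\Phi(0,D,-D)$. The boundary condition gives
\[
h(0,b)=h(0,n-a)=b,\qquad h(a,n-a)=\kappa_a(2D)-\Tr D=a+b.
\]
By \eqref{eq:rectangle}, we have $h(0,b)+h(a,n-a)\leqslant h(a,b)+h(0,n-a)$. Thus $\psi(D,-D)\geqslant a+b$.

Let $(S_2,S_3)$ be a subgradient of $\psi$ at $(D,-D)$. Then, for all $A$ and $B$,
\begin{equation}\label{eq:subgradient}
\psi(A,B)\geqslant a+b+\Tr(S_2(A-D))+\Tr(S_3(B+D)).
\end{equation}
Substituting $(A,B)=(\tau Y,0)$ and letting $\tau\to+\infty$, we find $\Tr(S_2Y)\leqslant\kappa_a(Y)$ for all Hermitian $Y$. The choices $Y=\pm1$ and $Y=\pm vv^*$ show that $\Tr S_2=a$ and $0\preceq S_2\preceq1$. In the same way, $\Tr S_3=b$ and $0\preceq S_3\preceq1$.

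At $A=B=0$, inequality \eqref{eq:subgradient} now becomes
\[
0\geqslant\Tr(S_2(1-D))+\Tr(S_3(1+D)).
\]
Both terms are nonnegative, so both vanish. Hence, $S_2$ is supported on $\ker(1-D)$, which is the image of $P_2$. Together with $S_2\preceq1$ and $\Tr S_2=a$, this forces $S_2=P_2$. Similarly, $S_3=P_3$. So \eqref{eq:subgradient} reads $\psi(A,B)\geqslant\Tr(P_2A)+\Tr(P_3B)$, and it remains to maximize over $P_2$ and $P_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Suppose that $\Phi$ exists. Take an inner rhombus $(\gamma,i)$ and the triple $X$ of Proposition \ref{prop:counter}. By Proposition \ref{prop:sandwich}, we have $R_{\gamma,i}(\Phi(X))\geqslant1/15$. Hence, $\Phi(X)$ is not a hive.
\end{proof}

\section{Multiplicative problem}\label{sec:mult}

In this section, we fix $\alpha\in\Delta(n)$, and we denote the left and right hand sides of \eqref{eq:max} by $T^s(\la)$ and $T(\la)$. By \eqref{eq:proper}, the continuous map $X\mapsto\partial F^s(X)$ is proper. By Lemma \ref{lem:interlace}, so is the map $h\mapsto\partial h$ on the cone of hives. Hence, the maxima are attained whenever the sets are nonempty, and the functions $T^s,T\colon\h\to\R\cup\{-\infty\}$ are upper semicontinuous.

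Equation \eqref{eq:scaling} gives $T^s(\la)=s^{-1}T^1(s\la)$ for $s>0$. By Lemma \ref{lem:H} and by invariance under changes of basis,
\begin{equation}\label{eq:T1}
T^1(\la)=\max\{\varphi(Q,E)\mid\Lambda(Q)=\la\},
\end{equation}
where $Q$ runs over all triples of positive definite forms, and $E$ runs over decompositions of type $\alpha$. We will show that $T^1$ is homogeneous of degree one.

\subsection{Generic boundary values}

\begin{definition}
A point $\la\in\h$ is \emph{generic} if each $\la^i$ is strictly decreasing, and if $\sum_i\sum_{k\in I_i}\la^i_k\neq0$ for all subsets with $0<|I_1|=|I_2|=|I_3|<n$. The connected components of the set of generic points are open convex cones in $\h$. We call them \emph{chambers}.
\end{definition}

Suppose that $\Lambda(Q)$ is generic. Then $N_i$ has simple eigenvalues, and $\Lambda$ is smooth near $Q$. If $v$ is the $k$-th eigenvector of $N_i$, so that $Q_iv=e^{2\Lambda^i_k}Q_{i+1}v$, then the corresponding spectral projection is
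\[
\pi^i_k=\frac{vv^*Q_i}{v^*Q_iv}=\frac{vv^*Q_{i+1}}{v^*Q_{i+1}v},
\]
and first order perturbation theory gives
\[
2\,d\Lambda^i_k=\frac{v^*dQ_i\,v}{v^*Q_iv}-\frac{v^*dQ_{i+1}\,v}{v^*Q_{i+1}v}=\Tr\big(\pi^i_k(Q_i^{-1}dQ_i-Q_{i+1}^{-1}dQ_{i+1})\big).
\]
For $c=(c^i_k)\in\R^{3n}$, put $\eta_i=\sum_kc^i_k\pi^i_k$. This operator is self-adjoint for both $Q_i$ and $Q_{i+1}$, and
\begin{equation}\label{eq:dLambda}
2\langle c,d\Lambda\rangle=\sum_i\Tr\big((\eta_i-\eta_{i-1})Q_i^{-1}dQ_i\big).
\end{equation}
Note that a $Q_i$-self-adjoint operator $\xi$ is determined by the linear form $\Tr(\xi Q_i^{-1}dQ_i)$, because the matrix $\xi Q_i^{-1}$ is Hermitian.

The first part of the following proof adapts a classical argument of Horn \cite{H}.

\begin{lemma}\label{lem:lipschitz}
On each chamber, $T^1$ is either identically $-\infty$, or finite and locally Lipschitz.
\end{lemma}
\begin{proof}
Let $\la=\Lambda(Q)$ be generic, and suppose that $\langle c,d\Lambda\rangle=0$ at $Q$. By \eqref{eq:dLambda}, we have $\eta_1=\eta_2=\eta_3$. An eigenspace of this operator is invariant under all $N_i$. Restricting the identity $N_3N_2N_1=1$ to it and taking determinants, we get a relation $\sum_i\sum_{k\in I_i}\la^i_k=0$, where each $|I_i|$ is the dimension of the eigenspace. By genericity, the eigenspace is $\C^n$. So all $c^i_k$ are equal, and $c$ vanishes on $\h$. Thus, the map $\Lambda$ to $\h$ is a submersion at $Q$.

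Changes of basis preserve $\Lambda$ and act transitively on the forms $Q_1$. Hence, the restriction of $\Lambda$ to the slice $Q_1=1$ is also a submersion over each chamber. This restriction is proper by \eqref{eq:proper}. Therefore, its image in a chamber is open and closed. If the image is nonempty, the restriction is a smooth locally trivial fibration with compact fibres, by Ehresmann's theorem. The function $T^1$ is the fibrewise maximum of the locally Lipschitz function $\log H_\alpha$, and so it is locally Lipschitz.
\end{proof}

\subsection{Independence of the scaling parameter}

The next proposition is the main step. Its proof moves one of the three forms without changing $\Lambda$, in a way reminiscent of the bending of polygons \cite{KM}.

\begin{proposition}\label{prop:euler}
Let $\la$ be a generic point at which $T^1$ is finite and differentiable, and let $c\in\R^{3n}$ represent its differential. Then $T^1(\la)=\langle c,\la\rangle$.
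\end{proposition}
\begin{proof}
\emph{Step 1. Stationarity.} Let $(Q,E)$ be any maximizer in \eqref{eq:T1}. The function
\[
\widetilde Q\mapsto T^1(\Lambda(\widetilde Q))-\varphi(\widetilde Q,E)
\]
is nonnegative and vanishes at $Q$. Hence, $d\varphi=\langle c,d\Lambda\rangle$ at $Q$. Let $p_i=V_i(V_i^*Q_iV_i)^{-1}V_i^*Q_i$ be the $Q_i$-orthogonal projection onto $E_i$. From \eqref{eq:phi}, we get
\[
2\,d\varphi=\Tr(Q_1^{-1}dQ_1)-\sum_i\Tr(p_iQ_i^{-1}dQ_i).
\]
Comparison with \eqref{eq:dLambda} gives
\begin{equation}\label{eq:stationary}
\eta_1-\eta_3=1-p_1,\qquad\eta_2-\eta_1=-p_2,\qquad\eta_3-\eta_2=-p_3.
\end{equation}
The sum of these equations is $p_1+p_2+p_3=1$. Since $p_i$ takes values in $E_i$, the $p_i$ are the projections of the direct sum $E_1\oplus E_2\oplus E_3$. In particular, $p_ip_j=0$ for $i\neq j$.

\emph{Step 2. A second maximizer.} The involution $\rho_i=1-2p_i$ preserves the form $Q_i$, and $\rho_1=-\rho_2\rho_3$. Therefore, we can define
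\[
Q_2'=\rho_1^*Q_2\rho_1=\rho_3^*Q_2\rho_3,\qquad Q'=(Q_1,Q_2',Q_3).
\]
The operators associated with $Q'$ are $N_1'=\rho_1N_1\rho_1$, $N_2'=\rho_3N_2\rho_3$ and $N_3'=N_3$. So $\Lambda(Q')=\la$. Since $\rho_1$ is the identity on $E_2$, we also have $\varphi(Q',E)=\varphi(Q,E)$.

Thus $(Q',E)$ is a maximizer, and it satisfies \eqref{eq:stationary} with the same $c$. For this maximizer, the operators $p_1$, $p_3$ and $\eta_3$ are unchanged, while $\eta_1'=\rho_1\eta_1\rho_1$ and $\eta_2'=\rho_3\eta_2\rho_3$. The first and the third equation in \eqref{eq:stationary} imply $\eta_1'=\eta_1$ and $\eta_2'=\eta_2$. In other words, $[p_1,\eta_1]=[p_3,\eta_2]=0$. By the same two equations, $\eta_3$ commutes with $p_1$ and $p_3$, and hence with $p_2$. It follows that all six operators $p_i,\eta_i$ commute.

\emph{Step 3. The value.} Each of the six operators is diagonalizable with real eigenvalues. We pass to a common eigenbasis, and we replace the forms $Q_i$ by their Gram matrices in this basis. A real diagonal matrix is self-adjoint for $Q_i$ if and only if it commutes with $Q_i$. So $Q_i$ commutes with $p_i$, $\eta_i$ and $\eta_{i-1}$. Using \eqref{eq:phi} and \eqref{eq:stationary}, we obtain
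\begin{align*}
2\varphi(Q,E)&=\Tr\log Q_1-\sum_i\Tr(p_i\log Q_i)\\
&=\sum_i\Tr\big((\eta_i-\eta_{i-1})\log Q_i\big)=\sum_i\Tr\big(\eta_i(\log Q_i-\log Q_{i+1})\big).
\end{align*}
The eigenspace of $\eta_i$ with eigenvalue $\theta$ is invariant under $Q_i$ and $Q_{i+1}$. The trace of $\log Q_i-\log Q_{i+1}$ on this eigenspace is the logarithm of the determinant of $N_i$ on it, which equals $2\sum_{k:\,c^i_k=\theta}\la^i_k$. Multiplying by $\theta$ and summing over $\theta$ and $i$, we get $\varphi(Q,E)=\langle c,\la\rangle$.
\end{proof}

\begin{corollary}\label{cor:indep}
For generic $\la$, we have $T^s(\la)=T^1(\la)$ for all $s>0$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:lipschitz}, it suffices to consider a chamber on which $T^1$ is finite and locally Lipschitz. By the theorems of Rademacher and Fubini, for almost every $\la$ in the chamber, $T^1$ is differentiable at $s\la$ for almost every $s>0$. For such $\la$, Proposition \ref{prop:euler} shows that the locally Lipschitz function $s\mapsto s^{-1}T^1(s\la)$ has zero derivative almost everywhere. So it is constant. By continuity, the same holds for every $\la$ in the chamber.
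\end{proof}

\subsection{Comparison with hives}

\begin{lemma}\label{lem:dense}
Hives with generic boundary are dense in the cone of hives. Triples $Q$ with generic $\Lambda(Q)$ are dense in the set of all triples of positive definite forms.
\end{lemma}
\begin{proof}
All defects of the function $\beta\mapsto n^2-\sum_i\beta_i^2$ are equal to $-2$. So the convex cone of hives has nonempty interior in the space $\{h_{ne_1}=0\}$. The linear map $\partial$ from this space to $\h$ is surjective. By Lemma \ref{lem:interlace}, hives with non-generic boundary lie in a finite union of hyperplanes. This proves the first claim.

The point $\Lambda(Q)$ is generic if and only if the number
\[
\prod_{i=1}^3{\rm disc}(N_i)\cdot\prod_{r=1}^{n-1}\det\big(\wedge^rN_1\otimes\wedge^rN_2\otimes\wedge^rN_3-1\big)
\]
is nonzero, where ${\rm disc}$ is the discriminant of the characteristic polynomial. This is a real analytic function of $Q$ on a connected domain. By the first claim and Proposition \ref{prop:infty}, it does not vanish identically.
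\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
\emph{Step 1. We have $T^1\leqslant T$.} Let $\la$ be generic with $T^1(\la)$ finite. By Corollary \ref{cor:indep}, for every $s>0$ there is a function $h^s=F^s(X^s)$ with $\partial h^s=\la$ and $h^s_\alpha=T^1(\la)$. Its defects are at most $s^{-1}\log2$ by Proposition \ref{prop:plucker}, and $h^s_{ne_1}=0$. By Lemma \ref{lem:interlace}, the functions $h^s$ stay bounded as $s\to\infty$. Any limit point is a hive, and hence $T^1(\la)\leqslant T(\la)$.

Thus $\varphi(Q,E)\leqslant T(\Lambda(Q))$ whenever $\Lambda(Q)$ is generic. By Lemma \ref{lem:dense} and upper semicontinuity of $T$, this holds for all $Q$.

\emph{Step 2. We have $T^1\geqslant T$.} Let $h$ be a hive with generic boundary. By Proposition \ref{prop:infty}, there is a sequence $h^l=F^{s_l}(X^l)$ converging to $h$. For large $l$, the point $\partial h^l$ is generic, and so
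\[
T^1(\partial h^l)=T^{s_l}(\partial h^l)\geqslant h^l_\alpha .
\]
Upper semicontinuity of $T^1$ gives $T^1(\partial h)\geqslant h_\alpha$. By Lemma \ref{lem:dense} and upper semicontinuity again, this holds for all hives.

Since $T$ is homogeneous, we conclude that $T^s=T$ for all $s>0$.

\emph{Step 3. We have $T^0=T$.} For $X\in\X$, let $s\to0$ in the inequality $F^s_\alpha(X)\leqslant T(\partial F^s(X))$. Proposition \ref{prop:zero} and upper semicontinuity of $T$ give $T^0\leqslant T$.

Conversely, let $T(\la)$ be finite. For $s>0$, choose $X^s$ with $\partial F^s(X^s)=\la$ and $F^s_\alpha(X^s)=T(\la)$. By \eqref{eq:proper}, the triples $X^s$ have a limit point $X$ as $s\to0$. By Proposition \ref{prop:zero}, we have $\partial F(X)=\la$ and $F_\alpha(X)=T(\la)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Let $I_m$ be the space of invariants in $V_{m\la^1}\otimes V_{m\la^2}\otimes V_{m\la^3}$. We use three known facts. First, $\dim I_m$ is the number of integer hives with boundary $m\la$ \cite{KT}. Second, $\dim I_1=1$ implies $\dim I_m=1$ for all $m$ (Fulton's conjecture, proved in \cite{KTW}). Third, triples of Hermitian matrices with spectra $\la^1,\la^2,\la^3$ and zero sum, modulo simultaneous unitary conjugation, are in bijection with points of ${\rm Proj}\bigoplus_mI_m$ (the Kirwan--Ness theorem, see \cite{Kn}).

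By the first two facts, the rational polytope of hives with boundary $\la$ has exactly one rational point. So it consists of a single hive $h$. By the last two facts, all $X\in\X$ with $\partial F(X)=\la$ are unitarily conjugate, and so they have the same function $F(X)$. Theorem \ref{thm:max} now gives $F_\alpha(X)=h_\alpha$ for every $\alpha$.
\end{proof}

\appendix

\section{The quadratic inequalities for \texorpdfstring{$n=4$}{n=4}}\label{app}

In this Appendix, we check that the pair \eqref{eq:Z} is admissible. Write $|v|^2=x_1^2+x_2^2+y_1^2+y_2^2$.

\begin{lemma}\label{lem:sos}
For the forms \eqref{eq:C} and \eqref{eq:Z}, the three forms $C_1+Z+\frac34|v|^2$, $C_2+Z$ and $C_3+Z+|v|^2$ are nonnegative on $\R^4$. Hence, their matrices are positive semidefinite on $\C^4$.
\end{lemma}
\begin{proof}
For the last two forms, we have
\begin{align*}
C_2+Z&=\tfrac1{40}(x_1+40y_1)^2+\tfrac1{40}y_1^2,\\
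C_3+Z+|v|^2&=\tfrac1{40}(40x_1+y_1)^2+\tfrac{81}{40}x_1^2+2x_2^2.
\end{align*}
For the first form, put $u=x_1-y_1$ and $w=x_1+y_1$. Dropping the nonnegative term $\frac1{40}(x_1^2+y_1^2)$ of $Z$, we get
\[
4\big(C_1+Z+\tfrac34|v|^2\big)\geqslant\big[12(x_2-u)^2+3x_2^2\big]+\big[12(y_2-w)^2-y_2^2\big]+3x_1^2-y_1^2+8x_1y_1.
\]
The two brackets are estimated by completing squares:
\begin{align*}
12(x_2-u)^2+3x_2^2&=\tfrac35(5x_2-4u)^2+\tfrac{12}5u^2\geqslant\tfrac{12}5u^2,\\
12(y_2-w)^2-y_2^2&=\tfrac1{11}(11y_2-12w)^2-\tfrac{12}{11}w^2\geqslant-\tfrac65w^2.
\end{align*}
Finally,
\[
\tfrac{12}5u^2-\tfrac65w^2+3x_1^2-y_1^2+8x_1y_1=\tfrac15(2x_1+y_1)^2+\tfrac{17}5x_1^2\geqslant0.\qedhere
\]
\end{proof}

\end{document}
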